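\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Ent}{Ent}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Robust recovery below the Kesten--Stigum threshold]{Robust Recovery below the Kesten--Stigum Threshold in Regular Stochastic Block Models}
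\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a regular stochastic block model every vertex has a prescribed number of neighbors in each community. Below the Kesten--Stigum threshold the eigenvalues that carry the communities are buried in the bulk of the spectrum. The methods proposed for this regime use their exact location, and noise is expected to defeat them. We show that recovery below the threshold is nevertheless robust. For any fixed number of communities and any fixed degrees below the threshold, there are $c>0$ and a deterministic polynomial time algorithm which labels all but $O(k)$ of the $n$ vertices correctly after an adversary has changed any $k\le n^c$ edges. The algorithm confines the communities to a subspace of small dimension, and then identifies them as the only non-Gaussian directions in that subspace.
\end{abstract}

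\section{The model and the main results}\label{intro}

A stochastic block model is a random graph whose vertices are divided into hidden communities, and whose edges depend on the communities of their endpoints. The task is to read the communities off the graph. For sparse graphs, Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ} predicted that this can be done efficiently exactly above the Kesten--Stigum threshold. For two communities the prediction was proved in \cite{MNS1,MNS2,Mas}. Above the threshold, recovery even survives an adversary who alters a small constant fraction of the edges \cite{DDNS,HHMRS}.

Brito, Dumitriu, Ganguly, Hoffman and Tran \cite{BDGHT} introduced the regular stochastic block model (RSBM), in which each vertex has exactly $d_1$ neighbors in its own community and $d_2$ in the other. They gave an efficient recovery algorithm for $(d_1-d_2)^2>4(d_1+d_2-1)$ and $d_1$ even, and left the remaining degrees open. Their inequality is the Kesten--Stigum condition for this model. When it fails, the vector of labels is still an eigenvector, but its eigenvalue $d_1-d_2$ lies among linearly many others.

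Barucca \cite{Bar} proposed, on heuristic and numerical grounds, to single out this eigenvector by its fourth moment. Bandeira, Banks, Kunisky, Moore and Wein \cite{BBKMW} noted that exact eigenvectors make the model detectable for all parameters. They also conjectured that detection below the threshold becomes hard once a small constant fraction of the edges is rewired. Kunisky and Yu \cite{KY} extended the conjecture to random lifts of Ramanujan graphs; see \cite{Yu} for further evidence. Both \cite{BBKMW} and \cite{KY} treat the noiseless method as a brittle piece of algebra. Indeed, a few changed edges destroy the exact eigenvector, and guessing $k$ changed edges takes time $n^{O(k)}$. We know of no earlier polynomial time recovery algorithm below the threshold that tolerates an unbounded number of changes.

In this article we give one that tolerates polynomially many. We allow any number of communities, not necessarily of equal size.

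\begin{definition}\label{model}
Let $M$ be a $q\times q$ matrix of nonnegative integers with all row sums equal to $d\ge3$. Let $(p_a)$ be a positive probability vector with $p_aM_{ab}=p_bM_{ba}$. Choose $\sigma:[n]\to[q]$ uniformly among the labelings whose classes $V_a=\sigma^{-1}(a)$ have sizes $p_an$. Then choose a simple graph uniformly among those in which every vertex of $V_a$ has $M_{ab}$ neighbors in $V_b$, for all $a,b$. We denote this model by $\cG(n,M)$. We say that $M$ is \textbf{below the threshold} if $d$ is a simple eigenvalue of $M$ and every other eigenvalue $\lambda$ satisfies $|\lambda|<2\sqrt{d-1}$.
\end{definition}

The RSBM of \cite{BDGHT} is the case $M=\left(\begin{smallmatrix}d_1&d_2\\d_2&d_1\end{smallmatrix}\right)$. The equitable block model of \cite{BBKMW} and random lifts of simple regular graphs are also special cases. Throughout, $M$ is fixed and $n\to\infty$ along the values for which the model exists. An event holds a.a.s.\ if its probability tends to one. A graph $G'$ is a \textbf{$k$-corruption} of $G$ if it is obtained by at most $k$ insertions and deletions of edges. These may depend on $G$ and $\sigma$.

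\begin{theorem}\label{main}
Let $q\ge2$ and let $M$ be below the threshold. There are $c>0$ and a deterministic polynomial time algorithm for which $G\sim\cG(n,M)$ a.a.s.\ has the following property. For every $k\le n^c$ and every $k$-corruption $G'$ of $G$, the algorithm, given $G'$ and $M$, returns a labeling that differs from $\pi\circ\sigma$ on at most $(4d+12)k$ vertices. Here $\pi$ is a permutation of $[q]$ that preserves $M$.
\end{theorem}

For two communities this covers all $d_1,d_2\ge1$ with $d_1+d_2\ge3$ and $(d_1-d_2)^2<4(d_1+d_2-1)$, including $d_1=d_2$. The order $k$ of the error is optimal. Exchanging the neighborhoods of two vertices from different communities costs $O(d)$ changes and produces another sample of the model. Eigenvalues outside the bulk are discussed in Remark \ref{outside}. The algorithm also solves the detection problem.

\begin{corollary}\label{detect}
In the setting of Theorem \ref{main}, a polynomial time test a.a.s.\ accepts every $n^c$-corruption of $\cG(n,M)$ and a.a.s.\ rejects every $n^c$-corruption of a uniform $d$-regular graph.
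\end{corollary}

Theorem \ref{main} rests on two results about the bulk spectrum of the uncorrupted graph. Let $A$ be its adjacency matrix. Let $\Pi$ be the orthogonal projection onto the space $\cO$ of vectors that are constant on communities; it commutes with $A$. We write $\|x\|$ for the Euclidean norm and put $|x|=\|x\|/\sqrt n$ for $x\in\R^n$. For a matrix, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\|\cdot\|_1$ the sum of the absolute values of the entries.

The first result controls a resolvent down to the scale of the eigenvalue spacing.

\begin{theorem}\label{open}
Let $|\lambda|<2\sqrt{d-1}$, $0<\gamma<1/10$, and $\eta=\eta_n\in[1/n,1]$. A.a.s.\ there is a complex symmetric matrix $H$ with $\|H-A\|_1\le Cn^{4\gamma}$ such that $H-\lambda-\ii\eta$ is invertible, and every column of its inverse has squared norm at most $n^\gamma/\eta$.
\end{theorem}

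Local laws for $A$ itself were proved by Huang and Yau \cite{HY} for random regular graphs, and by Huang and Xu \cite{HX} for lifts of simple graphs. Neither covers the RSBM. The freedom to modify $A$ slightly costs nothing in our application, and it allows a short proof.

For the second result, let $\He_j(t;s)=\E(t+\ii\sqrt s\,\zeta)^j$, where $\zeta$ is a standard normal variable. A law on $\R$ has the same first $r$ moments as $N(0,s)$ exactly when $\He_1(\cdot;s),\dots,\He_r(\cdot;s)$ all have mean zero.

\begin{theorem}\label{gauss}
Suppose that $M$ is irreducible and $-d$ is not an eigenvalue of $M$; the case $q=1$ is allowed. Let $|\lambda|<2\sqrt{d-1}$ and $r\ge1$. There is $\beta>0$ such that, a.a.s., every $x\in\R^n$ with $\Pi x=0$, $\|x\|_\infty\le1$ and $|(A-\lambda)x|\le n^{-1/4}$ satisfies
\[
\Big|\frac1{|V_a|}\sum_{v\in V_a}\He_j(x_v;|x|^2)\Big|\le n^{-\beta}\qquad\text{for all $a\in[q]$ and $1\le j\le r$.}
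\]
\end{theorem}

Backhausz and Szegedy \cite{BS} proved, without a rate, that almost eigenvectors of random regular graphs are Gaussian; see \cite{DM} for other ensembles. He, Huang and Wang \cite{HHW} obtained a polynomial rate for fourth moments of eigenvectors of random regular graphs. We follow their scheme: Gaussian noise with covariance $\im(A-z)^{-1}$, a weighted frame on the star, and an expansion at high noise. We extend it to block models, approximate eigenvectors and all moments.

Our exponent $c$ is small and we have not tried to optimize it. Theorem \ref{main} does not reach the linear noise of the conjectures in \cite{BBKMW,KY}, and it does not cover an eigenvalue equal to $\pm2\sqrt{d-1}$. Heuristically, $k$ random changes spread the vector of labels over about $k$ eigenvectors. Spectral methods find a sign vector in a random subspace of dimension up to about $\sqrt n$ \cite{MW}. This suggests the following.

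\begin{conjecture}
For the RSBM below the threshold and any $c<1/2$, all but $o(n)$ labels can be recovered in polynomial time after $n^c$ uniformly random switchings.
\end{conjecture}

\subsection{Local correction}\label{corr}
The last stage of the algorithm turns $o(n)$ errors into $O(k)$ errors. The majority rule of \cite{BDGHT} is of no use when $d_1$ is close to $d_2$. We replace it by a form of the flip decoder of Sipser and Spielman \cite{SS}. Call a vertex $v$ \textbf{defective} for a labeling $\tau$ if, for some $b$, the number of its neighbors in $G'$ with label $b$ is not $M_{\tau(v)b}$. Given an integer $\ell$, the algorithm \textbf{Correct} is as follows.
\begin{itemize}
\item[] \textbf{While} changing at most $\ell$ labels can reduce the number of defective vertices, make such a change.
\item[] \textbf{Return} the current labeling.
\end{itemize}
For fixed $\ell$ this takes polynomial time.

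\begin{theorem}\label{correct}
There are $\ell$ and $\alpha>0$, depending only on $M$, such that a.a.s.\ the following holds. For every $k\le\alpha n$, every $k$-corruption of $G$ and every initial labeling with at most $\alpha n$ errors, \textbf{Correct} returns a labeling with at most $(4d+12)k$ errors.
\end{theorem}

\section{Ideas of the proofs and plan of the paper}

\subsection{Plan and conventions}
Theorem \ref{open} is proved in Section \ref{sec:open} and Theorem \ref{gauss} in Section \ref{sec:gauss}. Section \ref{sec:alg} describes the algorithm and proves Theorem \ref{main} and Corollary \ref{detect}. Section \ref{sec:correct} proves Theorem \ref{correct}.

We work in the configuration model. Each vertex of $V_a$ receives $M_{ab}$ half-edges of type $(a,b)$. For $a\neq b$, types $(a,b)$ and $(b,a)$ are matched by a uniform bijection. Type $(a,a)$ is matched with itself uniformly. The result is simple with probability bounded away from zero, and it then has the law of Definition \ref{model} (see \cite{Wor}). So a.a.s.\ statements transfer. Constants may depend on $M,\lambda,r,\gamma$ and change from line to line.

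For $\im z>0$ define $m=m(z)$, with $\im m>0$, and $g=g(z)$ by
\begin{equation}\label{mg}
-\frac1m=z+(d-1)m,\qquad g=-\frac1{z+dm}=\frac m{1-m^2}.
\end{equation}
The resolvent of the $d$-regular tree has entries $g(-m)^{\mathrm{dist}}$. Taking imaginary parts gives
\begin{equation}\label{imm}
\im m=|m|^2\big(\im z+(d-1)\im m\big),\qquad \im g=|g|^2(\im z+d\im m).
\end{equation}
Both functions extend analytically across $(-2\sqrt{d-1},2\sqrt{d-1})$, with positive imaginary parts there.

\subsection{Sketch of the proof of Theorem \ref{main}}
Let $A'$ be the corrupted adjacency matrix, and let $f\in\cO$ be a bounded eigenvector of $A$ with eigenvalue $\lambda$. Then $(A'-\lambda)f$ has $\ell^1$ norm $O(k)$. By Theorem \ref{open}, all bounded vectors with this property lie close to one subspace whose dimension is a small power of $n$. A convex program finds such a subspace $V$. By Theorem \ref{gauss}, each vector of $V$ is a vector of $\cO$ plus a part with Gaussian moments. The error in this statement is so small that it survives summation over all entries of the moment tensors of $V$. The communities can therefore be found by non-Gaussian component analysis \cite{BKSSM,GS}.

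\subsection{Sketch of the proof of Theorem \ref{open}}
We expose the edges one at a time. Each unexposed half-edge is replaced by the boundary weight $m$ of an infinite tree, as in \cite{HY}. The diagonal resolvent entries then evolve almost as martingales; compare the flow of \cite{HK} for Erd\H{o}s--R\'enyi graphs. The difficulty is that an occasional edge creates a resonance. We never insert such an edge. These edges, together with the last few unexposed ones, make up the difference $H-A$.

\subsection{Sketch of the proof of Theorem \ref{gauss}}
Adding a Gaussian field to $x$ produces a set of vectors with known volume and known local statistics. A first moment bound compares this volume with the entropy of a star minus $d/2$ times the entropy of an edge. The two sides agree for the Gaussian field alone. Any non-Gaussian moment of $x$ would make the entropy side too small.

\section{Proof of Theorem \ref{open}}\label{sec:open}

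Put $z=\lambda+\ii\eta$ and $\mu=\im m$, so that $\mu$ is bounded below. Fix a small $\e>0$, to be chosen at the end. Constants depend on $\e$ only when they carry it as a subscript.

\subsection{The exposure process}
A uniform perfect matching is obtained by splitting its ground set uniformly into two halves and matching the halves by a uniform bijection. We condition on such a split for each type $(a,a)$. The half-edges then fall into boundedly many classes $e$, each of size at least a constant times $n$. The classes come in pairs $e\ne\bar e$, matched by independent uniform bijections. Let $P$ be the $dn\times dn$ matrix of the matching. Let $D$ be the $n\times dn$ incidence matrix of vertices and half-edges. Then $A=DPD^T$ and $DD^T=dI$.

At a given time, let $U_e$ be the set of unexposed half-edges of class $e$. Put $L_e=|U_e|$ and $L=\sum_eL_e$. In one step we choose a uniform unexposed half-edge $i$ and reveal its partner $j$. Given the class $e$ of $i$, the half-edges $i$ and $j$ are independent and uniform in $U_e$ and $U_{\bar e}$. The pairs $(i,j)$ and $(j,i)$ have the same law.

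Let $Q_e$ be the orthogonal projection onto the vectors supported on $U_e$ with sum zero. For $k\in U_e$, let $u_k$ be the unit vector in the direction of $Q_e\delta_k$. Then
\begin{equation}\label{frame}
\sum_{k\in U_e}u_k=0,\qquad \sum_{k\in U_e}u_ku_k^T=\frac{L_e}{L_e-1}Q_e .
\end{equation}
Exposing $\{i,j\}$ subtracts $u_iu_i^T$ from $Q_e$ and $u_ju_j^T$ from $Q_{\bar e}$, and $Pu_i=u_j$.

Each exposed edge is either \emph{closed} or \emph{left open}, by a rule given below. Let $Q$ be the sum of the $Q_e$ and of the matrices $u_iu_i^T+u_ju_j^T$ of the edges left open, taken at their exposure times. This is an orthogonal projection that commutes with $P$. Define the complex symmetric matrices
\[
H=A-D(P+m)QD^T,\qquad R=(H-z)^{-1},\qquad S=(1-m^2)\,Q(D^TRD-g)Q .
\]
We have $H=D(P(I-Q)-mQ)D^T$. The range of $I-Q$ is spanned by the indicators of the initial classes and by the vectors $u_i,u_j$ of the closed edges. The action of $P$ on these vectors is known, so $H$ is determined by the exposed information.

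Since $\im H=-\mu DQD^T$, the inverse $R$ exists and
\begin{equation}\label{ward}
\eta\|Rx\|^2+\mu\|QD^TRx\|^2=\im x^*Rx .
\end{equation}
In particular $K=QD^TRDQ$ satisfies $\mu\|Ku\|^2\le\im u^*Ku$ on the range of $Q$, so $\|K\|\le1/\mu$. If $u$ is a real unit vector in that range, then $u^TKu=g+O(|u^TSu|)$. Hence
\[
\|(K-g)u\|^2\le\frac{\im g}{\mu}-|g|^2+C|u^TSu| .
\]
By \eqref{mg} and \eqref{imm}, $\im g/\mu-|g|^2=|g|^2/|m|^2=|1-m^2|^{-2}$. Therefore
\begin{equation}\label{rows}
\|S\|\le C,\qquad \|Su\|^2\le1+C|u^TSu| .
\end{equation}
The constant $1$ in this bound is essential.

Write $s_{kl}=u_k^TSu_l$ and $s_k=s_{kk}$. We close $\{i,j\}$ when $|s_i|,|s_j|,|s_{ij}|\le\e$, and we let $\chi$ be the indicator of this event. Put $W=[u_i,u_j]$, $E=W^TSW$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. When $\chi=1$, put $T=(J+E)^{-1}$. Closing the edge adds $DW(J+m)W^TD^T$ to $H$, and $(J+m)^{-1}+g=J/(1-m^2)$. Denote updated quantities by primes. The Woodbury formula gives
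\begin{equation}\label{update}
R'=R-\chi(1-m^2)RDWTW^TD^TR,\qquad S'=Q'(S-\chi SWTW^TS)Q' .
\end{equation}
Let $\chi_k=\one\{|s_k|\le\e\}$. Inverting the $2\times2$ matrix $J+E$, we find
\begin{equation}\label{T}
\begin{gathered}
\chi T_{12}=\chi_i\chi_j+O_\e(|s_{ij}|+|s_is_j|),\qquad \chi|T_{12}|\le C,\\
\chi T_{11}=-\chi_is_j+O_\e(|s_j|^2+|s_{ij}|^2),\qquad \chi|T_{11}|\le(1+C\e)|s_j| .
\end{gathered}
\end{equation}
The entry $T_{22}$ obeys the same bounds as $T_{11}$, with $i$ and $j$ exchanged.

We follow the quantities
\[
\Phi=\sum_{k\text{ unexposed}}|s_k|^2,\qquad Y_e=\tr(Q_eS)=\frac{L_e-1}{L_e}\sum_{k\in U_e}s_k,\qquad \Psi=\sum_e\sqrt{1+|Y_e|^2}.
\]
The process stops as soon as $L\le n^{4\gamma}$, or $\Phi+\Psi>n^\gamma$, or $\min_eL_e<c_0L$. Each $L_e$ is hypergeometric. So for small $c_0$ the third alternative a.a.s.\ does not occur.

\subsection{One step}
In this subsection, expectations are conditional on the past and the process has not stopped. By \eqref{frame} and \eqref{rows},
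\begin{equation}\label{small}
\E\big[|s_{ij}|^2\,\big|\,i\big]\le C/L,\qquad \E\|E\|^2\le C(1+\Phi)/L .
\end{equation}
For a complex vector $w$, let $\xi(w)=\chi\,w^TWTW^Tw$.

\begin{lemma}\label{xi}
If $w$ is determined by the past and $\|Qw\|\le1$, then $|\xi(w)|\le C$ and
\[
|\E\xi(w)|+\E|\xi(w)|^2\le C_\e L^{-3/2}.
\]
\end{lemma}

\begin{proof}
The numbers $w_k=u_k^Tw$ sum to zero over each class, and $\sum_k|w_k|^2\le2$. We have
\[
\xi=\chi\big(T_{11}w_i^2+2T_{12}w_iw_j+T_{22}w_j^2\big).
\]
This gives $|\xi|\le C$. By \eqref{T} it also gives $\E|\xi|^2\le C(1+\Phi)/L^2$.

For the mean, note that $\sum_k|w_ks_k|\le\sqrt{2\Phi}$, and hence
\[
\Big|\sum_{k\in U_e}\chi_kw_k\Big|=\Big|\sum_{k\in U_e}(1-\chi_k)w_k\Big|\le C_\e\sqrt\Phi .
\]
So $\E\chi_i\chi_jw_iw_j$ and $\E|w_iw_js_is_j|$ are $O_\e(\Phi/L^2)$. Cauchy--Schwarz and \eqref{small} give $\E|w_iw_js_{ij}|\le CL^{-3/2}$. Next, $|\E\chi_iw_i^2s_j|\le C\Psi/L^2$ and $\E|w_i|^2(|s_j|^2+|s_{ij}|^2)\le C(1+\Phi)/L^2$. The lemma follows from \eqref{T}, because $\Phi+\Psi\le L^{1/4}$.
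\end{proof}

\begin{lemma}\label{drift}
We have $\E\Phi'-\Phi\le(C\e\Phi+C_\e)/L$ and $\E\Psi'-\Psi\le C_\e(1+\Phi)/L$.
\end{lemma}

\begin{proof}
Let $k\ne i,j$. If $k$ is in the class $e$ of $i$, then $u_k'$ is the unit vector in the direction of $u_k+u_i/(L_e-1)$. The same holds for the class of $j$, and otherwise $u'_k=u_k$. By \eqref{update}, $s_k'=s_k+\Delta_k$, where
\[
\Delta_k=-\xi(Su_k)+O\big((|s_{ki}|+|s_{kj}|)L^{-1}+L^{-2}\big).
\]
For $k\in\{i,j\}$ we set $\Delta_k=-\xi(Su_k)$. In that case $|\Delta_k|\le C\e|s_k|$ by \eqref{T}. Hence
\begin{equation}\label{dPhi}
\Phi'-\Phi\le-(1-C\e)(|s_i|^2+|s_j|^2)+2\re\sum_k\bar s_k\Delta_k+\sum_k|\Delta_k|^2 .
\end{equation}
By Lemma \ref{xi}, $|\E\Delta_k|\le C_\e L^{-3/2}$. Also $\sum_k|s_k|\le\sqrt{L\Phi}$. So the middle term of \eqref{dPhi} has mean at most $C_\e\sqrt\Phi/L\le(\e\Phi+C_\e)/L$.

For the last term, \eqref{T} gives
\[
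|\Delta_k|^2\le(1+C\e)\chi\big(|s_{ki}|^4|s_j|^2+|s_{kj}|^4|s_i|^2\big)
+C_\e\Big(|s_{ki}s_{kj}|^2+\frac{|s_{ki}|^2+|s_{kj}|^2}{L^2}+\frac1{L^4}\Big).
\]
The second group of terms, summed over $k$, has mean $O_\e(1/L)$. When $\chi=1$, \eqref{frame} and \eqref{rows} give $\sum_k|s_{ki}|^4\le(\sum_k|s_{ki}|^2)^2\le1+C\e$, and likewise for $j$. So the first group sums to at most $(1+C\e)(|s_i|^2+|s_j|^2)$. Up to $C\e(|s_i|^2+|s_j|^2)$, this cancels the first term of \eqref{dPhi}. Since $\E(|s_i|^2+|s_j|^2)=2\Phi/L$, the first claim follows.

For the second claim, put $y^e_{kl}=u_k^TSQ_eSu_l$. Note that $W^TS(Q_e-Q_e')SW=O(\|E\|^2)$. By \eqref{update} and \eqref{T},
\[
Y_e'-Y_e=-s_i\one_{i\in U_e}-s_j\one_{j\in U_e}+s_jy^e_{ii}+s_iy^e_{jj}-2y^e_{ij}+O_\e\big(\|E\|^2+|y_{ij}^e|^2\big).
\]
Here $\E y_{ij}^e=0$ and $\E|y_{ij}^e|^2\le C/L$, by \eqref{frame}. Consequently $\E|Y_e'-Y_e|^2\le C_\e(1+\Phi)/L$, and
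\[
\E Y_e'-Y_e=-\frac2LY_e+\frac2L\sum_f\frac{Y_{\bar f}}{L_f-1}\sum_{k\in U_f}y^e_{kk}+O_\e\Big(\frac{1+\Phi}L\Big).
\]
By \eqref{rows}, $\sum_e|y_{kk}^e|\le\|Su_k\|^2\le1+C|s_k|$. Also $|Y_f|\le\sum_k|s_k|\le\sqrt{L\Phi}$. So the absolute values of the middle terms, summed over $e$, are at most $\frac2L\sum_f|Y_f|+C(1+\Phi)/L$.

The function $\sqrt{1+|Y|^2}$ has gradient and Hessian of norm at most one. Its derivative in the direction $-Y$ is at most $1-|Y|$. In the Taylor bound for $\E\Psi'-\Psi$, the two terms $\pm\frac2L\sum_e|Y_e|$ therefore cancel, and the claim follows.
\end{proof}

\subsection{Conclusion}
At the start, $H-z=g^{-1}I+N$, where $N=D(P+m)(I-Q)D^T$ has bounded rank and entries $O(1/n)$. Thus $R=gI-g^2N+g^2NRN$, and $|R_{vv}|\le C+C/(n\eta)\le C$. Moreover $S=mQ(D^TD-I)Q+S_1$, where $S_1$ has bounded rank and, by \eqref{rows}, bounded norm. Since $\|Du_k\|^2=1+O(1/n)$, the initial values of $\Phi$ and $\Psi$ are bounded.

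The number $L$ drops by two in each step. By Lemma \ref{drift}, the stopped process satisfies $\E\Phi\le C_\e n^{C\e}\log n$ at all times, and then $\E\Psi\le C_\e n^{C\e}\log^2n$. Choose $\e$ so that $C\e<\gamma/2$. By Markov's inequality, the process a.a.s.\ runs until $L\le n^{4\gamma}$. We take $H$ at the stopping time.

By \eqref{small}, the expected number of edges left open is $O(n^\gamma\log n)$. Each $u_k$ has bounded $\ell^1$ norm. Hence a.a.s.\ $\|Q\|_1\le Cn^{4\gamma}$, and so $\|H-A\|_1\le Cn^{4\gamma}$.

Finally, let $I_v=\im R_{vv}$. By \eqref{update}, $R'_{vv}=R_{vv}-(1-m^2)\xi(D^TR\delta_v)$. By \eqref{ward}, $\|QD^TR\delta_v\|^2\le I_v/\mu$. Fix an integer $p>1/\gamma$. Lemma \ref{xi} shows that one step multiplies the conditional mean of $I_v^p$ by at most $1+CL^{-3/2}$. The product of these factors is bounded, so $\E I_v^p\le C$ at the stopping time. A union bound gives $\max_vI_v\le n^\gamma$ a.a.s. Since $\|R\delta_v\|^2\le I_v/\eta$ by \eqref{ward}, the theorem follows. \qed

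\section{Proof of Theorem \ref{gauss}}\label{sec:gauss}

\subsection{The resolvent on a coarse scale}
In this section $R=(A-z)^{-1}$. The contraction argument in the next lemma is in the style of \cite{FHS}.

\begin{lemma}\label{coarse}
Let $z=\lambda+\ii y$ with $y>0$, and put $\theta=2+y+1/y$. Let $v_0$ be a uniform vertex, and let $v_1,\dots,v_d$ be its neighbors in random order. Then
\[
\E\big|R_{v_iv_j}-g(-m)^{\mathrm{dist}(i,j)}\big|\le\theta^Cn^{-1/4},
\]
where $\mathrm{dist}$ is the distance in the star with center $0$.
\end{lemma}

\begin{proof}
Superscripts denote deleted vertices. The resolvents of all subgraphs have norm at most $\theta$, and their diagonal entries have imaginary part at least $\theta^{-C}$. We may therefore ignore events of probability $O(1/n)$, such as a loop or a multiple edge at $v=v_0$.

We first show that
\begin{equation}\label{offdiag}
\E|R^{(v)}_{v_1v_2}|\le\theta^Cn^{-1/2}.
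\end{equation}
Choose a uniform directed edge $(w,w')$ of the same type as $(v,v_1)$. We may assume that it avoids $v$. Let $R^0$ be the resolvent of the graph with $v$ and this edge deleted. The switching $vv_1,ww'\mapsto vw',wv_1$ preserves the joint law. It fixes $R^0$ and $v_2$, and exchanges $v_1$ with $w'$. Thus $R^0_{v_1v_2}$ and $R^0_{w'v_2}$ have the same law. The resolvent identity gives
\[
\|(R^0-R^{(v)})\delta_{v_2}\|\le\theta\big(|R^{(v)}_{wv_2}|+|R^{(v)}_{w'v_2}|\big).
\]
Given the graph, each of $w,w'$ is uniform in a community. So both entries on the right have mean $O(\theta n^{-1/2})$ in absolute value. This proves \eqref{offdiag}.

Put $X_i=R^{(v)}_{v_iv_i}$ and $X'=R^{(v_1)}_{vv}$. Each is attached to a uniform directed edge, so they all have the same law. Let $\tilde X$ be the average of $X_2,\dots,X_d$, and put $F=-1/(z+(d-1)\tilde X)$. The Schur complement formulas read
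\[
-\frac1{X'}=z+\sum_{i,j\ge2}R^{(v,v_1)}_{v_iv_j},\qquad
R^{(v,v_1)}_{v_iv_j}=R^{(v)}_{v_iv_j}-\frac{R^{(v)}_{v_iv_1}R^{(v)}_{v_1v_j}}{X_1}.
\]
With \eqref{offdiag} they give $\E|X'-F|\le\theta^Cn^{-1/2}$.

The function $\psi(X)=|X-m|^2/\im X$ is convex on the upper half plane, and it is $\theta^C$-Lipschitz on the region involved. We have $F-m=(d-1)(\tilde X-m)Fm$ and $\im F\ge(d-1)|F|^2\im\tilde X$. Hence $\psi(F)\le(d-1)|m|^2\psi(\tilde X)$. By \eqref{imm}, $(d-1)|m|^2\le1-\theta^{-C_1}$ for a constant $C_1$. Therefore
\[
\E\psi(X')\le(1-\theta^{-C_1})\,\E\psi(X')+\theta^{C}n^{-1/2},
\]
and so $\E|X_i-m|\le\theta^Cn^{-1/4}$. The lemma now follows from \eqref{offdiag} and the identities
\[
-\frac1{R_{vv}}=z+\sum_{i,j}R^{(v)}_{v_iv_j},\qquad R_{vv_i}=-R_{vv}\sum_jR^{(v)}_{v_iv_j},\qquad R_{v_iv_j}=R^{(v)}_{v_iv_j}+\frac{R_{v_iv}R_{vv_j}}{R_{vv}}.\qedhere
\]
\end{proof}

From now on $z=\lambda+\ii\eta$ with $\eta=n^{-\omega}$, where $\omega>0$ is a sufficiently small constant. Put
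\[
\Lambda(z)=-\log|m|-\tfrac{d-2}2\log|1-m^2|.
\]
Differentiating \eqref{mg} gives $\partial_y\Lambda(\lambda+\ii y)=\im g$. The derivative of $\frac1n\log|\det(A-\lambda-\ii y)|$ is $\frac1n\im\tr R$. Both functions equal $\log y+O(y^{-2})$ for large $y$. We integrate Lemma \ref{coarse} over $\eta\le y\le1/\eta$ and apply Markov's inequality. A.a.s.,
\begin{equation}\label{logdet}
\tfrac1n\log|\det(A-z)|=\Lambda(\lambda)+O(\eta),
\end{equation}
and the errors in Lemma \ref{coarse} at $z$, averaged over $v_0$, are at most $n^{-1/5}$.

\subsection{Counting colorings}
For each $a$, fix a list $b_{a,1},\dots,b_{a,d}$ in which each $b$ occurs $M_{ab}$ times. A \emph{random star} of community $a$ is a tuple $(v_0,\dots,v_d)$ chosen as follows. The vertex $v_0$ is uniform in $V_a$, and its neighbors are ordered uniformly subject to $v_i\in V_{b_{a,i}}$.

For a coloring $\varphi:[n]\to\cA$, let $\nu_a$ be the law of the colors on this star. Let $\nu_{a,i}$ be its marginal on the coordinates $0$ and $i$. With $\Ent$ denoting Shannon entropy, put
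\[
F(\varphi)=\sum_ap_a\Big(\Ent(\nu_a)-\frac12\sum_{i=1}^d\Ent(\nu_{a,i})\Big).
\]

\begin{lemma}\label{count}
For any finite alphabet $\cA=\cA_n$, a.a.s.\ $\sum_\varphi e^{-nF(\varphi)}\le n^{C|\cA|^{d+1}}$.
\end{lemma}

\begin{proof}
At every vertex, fix an order of the half-edges that is compatible with the lists. A coloring then defines a pattern, which assigns an element of $\cA^{d+1}$ to each vertex. Let $\hat\nu_a$ be the empirical law of the pattern on $V_a$. The law $\nu_a$ is an average of coordinate permutations of $\hat\nu_a$, so $\Ent(\hat\nu_a)\le\Ent(\nu_a)$. Hence at most $\exp(n\sum_ap_a\Ent(\nu_a))$ patterns have the given laws $\hat\nu_a$.

A pattern marks each half-edge with an ordered pair of colors. It comes from a coloring exactly when matched half-edges carry reversed pairs. Consider the $N=np_aM_{ab}$ half-edges of type $(a,b)$. Their pairs have empirical law $\nu_{a,i}$, for any $i$ with $b_{a,i}=b$. Let $N_{\alpha\alpha'}$ be the number of them marked $(\alpha,\alpha')$. The probability that they are all matched correctly is zero or
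\[
\frac{\prod_{\alpha,\alpha'}N_{\alpha\alpha'}!}{N!}\quad(a\ne b),\qquad
\frac{\prod_{\alpha<\alpha'}N_{\alpha\alpha'}!\prod_\alpha(N_{\alpha\alpha}-1)!!}{(N-1)!!}\quad(a=b).
\]
By Stirling's formula these are at most $n^{C|\cA|^2}$ times $e^{-N\Ent(\nu_{a,i})}$ and $e^{-N\Ent(\nu_{a,i})/2}$, respectively. So each family $(\hat\nu_a)$ contributes at most $n^{C|\cA|^2}$ to the expectation of the sum. There are at most $(n+1)^{q|\cA|^{d+1}}$ families, and Markov's inequality completes the proof.
\end{proof}

\subsection{An entropy inequality}
For $y=(y_0,\dots,y_d)$, let $\mathrm{res}(y)=y_1+\dots+y_d-\lambda y_0$, and let $\cS=\ker\mathrm{res}$. Every $y$ decomposes as
\[
y=\bar y+\mathrm{res}(y)\,\mathbf e,\qquad \bar y\in\cS,\quad\mathbf e=(0,1/d,\dots,1/d).
\]
Put $\rho=\lambda/d$. Let $W$ be the centered Gaussian vector in $\cS$ with
\[
\E W_i^2=1,\qquad\E W_0W_i=\rho,\qquad\E W_iW_j=\frac{d\rho^2-1}{d-1}\quad(1\le i<j\le d),
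\]
and $\E W_0^2=1$. We denote differential entropy by $h$, using the coordinates $y_0,\dots,y_{d-1}$ on $\cS$. For a family $Z=(Z_a)$ of random vectors in $\cS$, put
\[
\cF(Z)=\sum_ap_a\Big(h(Z_a)-\frac12\sum_{i=1}^dh(Z_{a,0},Z_{a,i})\Big).
\]
This functional is invariant under scaling of $Z$.

The covariance of $(W_0,\dots,W_{d-1})$ has determinant $(1-\rho^2)^{d-1}d^{d-2}/(d-1)^{d-1}$. At $z=\lambda$ we have $|m|^2=1/(d-1)$ and $|1-m^2|^2=d^2(1-\rho^2)/(d-1)^2$. Hence
\begin{equation}\label{match}
\cF(W)=\frac{d-2}4\log(1-\rho^2)+\frac12\log\frac{d^{d-2}}{(d-1)^{d-1}}=-\Lambda(\lambda).
\end{equation}

Given $x\in\R^n$, let $X_a=\bar y$, where $y$ lists the values of $x$ on a random star of community $a$. We take $W$ independent of $X_a$.

\begin{lemma}\label{entropy}
A.a.s., for all $t\in[0,1]$ and all $x$ with $\|x\|_\infty\le1$ and $|(A-\lambda)x|\le n^{-1/4}$,
\[
\cF(tX+W)\ge\cF(W)-\eta^{1/3}.
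\]
\end{lemma}

\begin{proof}
Let $\cA$ consist of intervals of length $\eta^2$ that tile $[-1/\eta,1/\eta]$, and of one more symbol for the rest of the line. Fix a graph for which Lemma \ref{count}, \eqref{logdet} and the bound following it hold. Now fix $x$ and $t$.

Let $s=\im g(\lambda)$. Let $Y\in\R^n$ be centered Gaussian with covariance
\[
\frac{\im R}{s}=\frac\eta s\big((A-\lambda)^2+\eta^2\big)^{-1}.
\]
The eigenvalues of this matrix lie between $\eta/C$ and $C/\eta$. Let $\varphi$ be the coloring obtained by rounding $tx+Y$ to $\cA$.

\emph{Step 1: the mean of $\nu_a$.} On the tree, the resolvent satisfies
\[
(A-\lambda)\im R=\eta\re R,\qquad (A-\lambda)(\im R)(A-\lambda)=\eta-\eta^2\im R .
\]
Consider a Gaussian star $y$ with the tree covariance $s^{-1}\im(g(-m)^{\mathrm{dist}})$. By these identities, $\bar y$ has covariance $\mathrm{Cov}(W)+O(\eta)$, the variable $\mathrm{res}(y)$ has variance $\eta/s+O(\eta^2)$, and their covariance is $O(\eta)$. So $y$ is within $O(\sqrt\eta)$ in total variation of $W+\sqrt{\eta/s}\,\zeta\mathbf e$, where $\zeta$ is an independent standard normal.

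Passing from the tree covariance to the true one costs $O(n^{-1/5}/\eta)$, on average over the stars. Replacing the values of $x$ by $X_a$ costs $O(n^{-1/4}/\sqrt\eta)$. Thus $\E\nu_a$ is within $O(\sqrt\eta)$ of the law of the rounding $[Z_a^*]$ of
\[
Z_a^*=tX_a+W+\sqrt{\eta/s}\,\zeta\mathbf e .
\]

\emph{Step 2: concentration.} Each mass of $\nu_a$ is an average over $v\in V_a$ of a $[0,1]$-valued function of $Y$ on the star of $v$. The correlation of functions of two jointly Gaussian vectors is at most the largest correlation of linear functions of them \cite{Jan}. Here this is at most $C/\eta$ times the norm of the cross-covariance. So each mass has variance at most
\[
C\eta^{-1}\|\im R\|_F/n\le C\eta^{-2}n^{-1/2}.
\]
Since $|\cA|=O(\eta^{-3})$ and $\omega$ is small, with probability $1-o(1)$ every $\nu_a$ is within $O(\sqrt\eta)$ of the law of $[Z_a^*]$.

\emph{Step 3: entropies.} Two laws on $N$ points at total variation distance at most $\delta\le1/2$ have entropies that differ by $O(\delta\log(N/\delta))$. So we may compute with $[Z_a^*]$, at a cost of $O(\sqrt\eta\log n)$.

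The density $f$ of $Z^*_a$ is a Gaussian mixture with bounded means, and $\|\nabla\log f(y)\|\le C(1+\|y\|)/\eta$. Spread the mass of each grid cell uniformly over that cell. The entropy of the resulting law is at most its cross-entropy with $f$. This gives
\[
\Ent([Z_a^*])\le h(Z_a^*)-(d+1)\log\eta^2+O(\eta).
\]
Here $h(Z_a^*)=h(tX_a+W)+\frac12\log(2\pi e\eta/s)$.

For an edge marginal, the entropy after rounding is at least the differential entropy minus $2\log\eta^2$, up to an error $O(\eta)$ from the Gaussian tails. Removing the independent term containing $\zeta$ can only lower the differential entropy. Therefore, with probability $1-o(1)$,
\begin{equation}\label{upper}
F(\varphi)\le\cF(tX+W)+\tfrac12\log(2\pi e\eta/s)-\log\eta^2+O(\sqrt\eta\log n).
\end{equation}

\emph{Step 4: volume.} With probability at least $1/2$, three things hold: \eqref{upper} is satisfied, $\|tx+Y\|_\infty\le1/\eta$, and the density of $Y$ at its sampled value is at most $\exp(-h(Y)+n^{2/3})$. The set of these outcomes has volume at least $\frac12\exp(h(Y)-n^{2/3})$. Each coloring accounts for volume at most $\eta^{2n}$ of it. So at least $\frac12\eta^{-2n}\exp(h(Y)-n^{2/3})$ colorings satisfy \eqref{upper}. By \eqref{logdet} and \eqref{match},
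\[
h(Y)/n=\tfrac12\log(2\pi e\eta/s)+\cF(W)+O(\eta).
\]
Comparing with Lemma \ref{count} gives $\cF(W)\le\cF(tX+W)+O(\sqrt\eta\log n)$. All the estimates were uniform in $x$ and $t$.
\end{proof}

\subsection{Stars dominate edges}
Give $\cS$ the inner product for which $W$ is a standard Gaussian vector. Then $y_i=\langle\xi_i,y\rangle$ for unit vectors $\xi_0,\dots,\xi_d$. For $i\ge1$ we have $\xi_i=\rho\xi_0+\sqrt{1-\rho^2}\,w_i$, where the unit vectors $w_i$ form a regular simplex in $\xi_0^\perp$:
\[
\langle w_i,w_l\rangle=-\frac1{d-1}\ \ (i\ne l),\qquad\sum_iw_i=0,\qquad\sum_iw_iw_i^T=\frac d{d-1}(I-\xi_0\xi_0^T).
\]
Let $P_i$ be the orthogonal projection onto the plane spanned by $\xi_0$ and $\xi_i$.

Let $\Theta=(\Theta_a)$ be a family of symmetric tensors of order $j$ on $\cS$. Call it \emph{consistent} if
\begin{equation}\label{cons}
\langle\Theta_a,\xi_0^{\otimes l}\otimes\xi_i^{\otimes(j-l)}\rangle=\langle\Theta_b,\xi_{i'}^{\otimes l}\otimes\xi_0^{\otimes(j-l)}\rangle\qquad(0\le l\le j)
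\end{equation}
whenever $b_{a,i}=b$ and $b_{b,i'}=a$. For $j=2$ we also require $\sum_ap_a\tr\Theta_a=0$. Tensors carry the Frobenius norm.

\begin{lemma}\label{coercive}
For $j\ge2$, the quadratic form
\[
\mathcal Q(\Theta)=\sum_ap_a\Big(\|\Theta_a\|^2-\frac12\sum_{i=1}^d\|P_i^{\otimes j}\Theta_a\|^2\Big)
\]
is positive definite on consistent families.
\end{lemma}

\begin{proof}
Define
\[
K_i=\frac1d\,\xi_0\xi_0^T+\frac{d-1}d\,w_iw_i^T+\frac{(d-2)\rho}{2d\sqrt{1-\rho^2}}\big(\xi_0w_i^T+w_i\xi_0^T\big).
\]
Then $\sum_iK_i=I$. On its plane, $K_i$ has trace one and determinant
\[
\frac{4(d-1)-\lambda^2}{4d^2(1-\rho^2)}>0,
\]
so it is positive definite there. Let $O_i$ be the reflection of this plane that exchanges $\xi_0$ and $\xi_i$. A direct computation gives $K_i+O_iK_iO_i=P_i$. Now
\[
\|\Theta_a\|^2=\sum_i\|(K_i^{1/2}\otimes I^{\otimes(j-1)})\Theta_a\|^2\ge\sum_i\|(K_i^{1/2}\otimes P_i^{\otimes(j-1)})\Theta_a\|^2 .
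\]
Sum this with weights $p_a$, and pair the terms of type $(a,b)$ with those of type $(b,a)$. By \eqref{cons}, the relation $p_aM_{ab}=p_bM_{ba}$ and the identity $K_i+O_iK_iO_i=P_i$, the right side becomes $\frac12\sum_ap_a\sum_i\|P_i^{\otimes j}\Theta_a\|^2$. So $\mathcal Q\ge0$.

Suppose that $\mathcal Q(\Theta)=0$. Then contracting $\Theta_a$ with any vector of the $i$th plane gives a tensor on that plane. As $d\ge3$, two different planes meet in the line of $\xi_0$. Contracting with $\xi_0$ therefore shows that $\Theta_a=\alpha_a\xi_0^{\otimes j}+\Theta'_a$, with $\Theta'_a$ a tensor on $\xi_0^\perp$. The contraction of $\Theta_a'$ with $w_i$ is then $\beta_{a,i}w_i^{\otimes(j-1)}$ for some number $\beta_{a,i}$. Contracting with $w_i$ and $w_l$ in both orders gives
\[
\beta_{a,i}w_i^{\otimes(j-2)}=\beta_{a,l}w_l^{\otimes(j-2)}.
\]

If $j\ge3$, this forces $\Theta_a'=0$. Then \eqref{cons} reads $\alpha_a\xi_0^{\otimes j}=\alpha_b\xi_i^{\otimes j}$, and so $\Theta=0$.

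If $j=2$, then $\Theta_a'=\beta_a(I-\xi_0\xi_0^T)$. Now \eqref{cons} gives $\alpha_b=\rho^2\alpha_a+(1-\rho^2)\beta_a$ whenever $M_{ab}>0$. So $\alpha$ takes the same value at both ends of every walk of even length. Since $M$ is irreducible and not bipartite, $\alpha$ is constant. Then $\Theta_a=\alpha I$, and the trace condition gives $\alpha=0$.
\end{proof}

\subsection{Conclusion}
Let $x$ be as in Theorem \ref{gauss}, and put $\delta=n^{-1/4}$. Define the real tensors
\[
\Theta^j_a=\E\big(X_a+\ii|x|W\big)^{\otimes j}.
\]
The quantity to be bounded is $\langle\Theta_a^j,\xi_0^{\otimes j}\rangle$. Since $X_a$ is bounded, $\|\Theta_a^j\|^2\le C^jj!$. Since $\Pi x=0$, we have $\Theta^1=0$.

The coordinates of $X_a$ differ from the values of $x$ on the star by $O(\delta)$ in $L^2$. A uniform directed edge from $V_a$ to $V_b$ is the reverse of a uniform one from $V_b$ to $V_a$. So $\Theta^j$ satisfies \eqref{cons} up to $O(\delta)$, for $j\le r$. Also $\frac1nx^TAx=\lambda|x|^2+O(\delta)$. It follows that $\langle\xi_0,X_a\rangle^2$ and $\langle w_i,X_a\rangle^2$, averaged over $i$ and over $a$ with weights $p_a$, both have mean $|x|^2+O(\delta)$. Hence
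\begin{equation}\label{traces}
\sum_ap_a\tr\Theta_a^2=O(\delta),\qquad\sum_ap_a\sum_i\tr(P_i^{\otimes2}\Theta_a^2)=O(\delta).
\end{equation}
Thus $\Theta^j$ is within $O(\delta)$ of the space of consistent families. By Lemma \ref{coercive}, there is $c_1>0$ with
\begin{equation}\label{coer}
\mathcal Q(\Theta^j)\ge c_1\sum_ap_a\|\Theta_a^j\|^2-C\delta\qquad(1\le j\le r).
\end{equation}

Take $t=\eta^{1/(6r+6)}$. Put $\tau=t/\sqrt{1+t^2|x|^2}$ and $Z_a=(tX_a+W)/\sqrt{1+t^2|x|^2}$. For every $w\in\cS$,
\[
\E e^{\langle w,Z_a\rangle-\|w\|^2/2}=\sum_j\frac{\tau^j}{j!}\langle\Theta_a^j,w^{\otimes j}\rangle .
\]
So the density $f$ of $Z_a$ with respect to the law of $W$ has Hermite components of squared norm $\tau^{2j}\|\Theta_a^j\|^2/j!$. Let
\[
u^2=\sum_ap_a\sum_{j=1}^r\tau^{2j}\|\Theta_a^j\|^2=O(\tau^2).
\]
Gaussian hypercontractivity \cite{Jan} gives
\[
\|f-1\|_3^2\le\sum_{j\ge1}(2\tau^2)^j\|\Theta_a^j\|^2/j!\le C(u^2+\tau^{2r+2}).
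\]
We have $f\log f=(f-1)+\frac12(f-1)^2+O(|f-1|^3)$. Therefore
\[
h(Z_a)-h(W)=\frac{\tau^2}2\tr\Theta_a^2-\E f(W)\log f(W)
=\frac{\tau^2}2\tr\Theta_a^2-\sum_{j=1}^r\frac{\tau^{2j}}{2\,j!}\|\Theta_a^j\|^2+O(u^3+\tau^{2r+2}).
\]
The same formula holds for the edge marginals, with $P_i^{\otimes j}\Theta_a^j$ in place of $\Theta_a^j$.

Now $\cF(Z)=\cF(tX+W)$. Combining Lemma \ref{entropy}, \eqref{traces} and \eqref{coer}, we obtain
\[
u^2\le C\big(\eta^{1/3}+\delta+\tau^{2r+2}+u^3\big).
\]
Since $u=o(1)$, this gives $u\le C\tau^{r+1}$. Hence $\|\Theta_a^j\|\le C\tau$ for $j\le r$. The theorem holds with any $\beta<\omega/(6r+6)$. \qed

\section{The algorithm: proof of Theorem \ref{main} and Corollary \ref{detect}}\label{sec:alg}

Put $r=2q$. Let $\beta$ be valid in Theorem \ref{gauss} for all eigenvalues $\lambda\ne d$ of $M$. Set
\[
c=\min\{1/20,\ \beta/(5r)\},\qquad\kappa=n^c .
\]
We assume that $G$ satisfies the conclusions of Theorems \ref{gauss} and \ref{correct}, and of Theorem \ref{open} with $\gamma=c/4$ and $\eta=\kappa^3/n$, for all these $\lambda$. Everything below is deterministic and uniform in the corruption. We describe the algorithm in real arithmetic; each step tolerates errors $n^{-C}$.

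Let $A'$ be the adjacency matrix of $G'$, so that $\|A'-A\|_1\le2\kappa$. Let $\cO_\lambda$ be the $\lambda$-eigenspace of $A$ inside $\cO$, and let $\Pi_\lambda$ be the projection onto it. Its dimension is the multiplicity of $\lambda$ in $M$. The first two stages are run for each $\lambda\ne d$, and they approximate $\Pi_\lambda$.

\subsection{Finding a small subspace}
Put $B=A'-\lambda$ and $\tau=n/\kappa^4$. Consider the convex set of real symmetric matrices
\[
\cX=\big\{X\succeq0:\ X_{vv}\le1\text{ and }\|BX\delta_v\|_1\le3\kappa\text{ for all }v,\ \ \|BXB\|_1\le9\kappa^2\big\}.
\]
It contains $ff^T$ for every $f\in\cO_\lambda$ with $\|f\|_\infty\le1$, because $Bf=(A'-A)f$. It is contained in a ball of radius $n$ and contains a ball of radius $n^{-C}$.

Using the ellipsoid method \cite{GLS}, we find $X\in\cX$ that maximizes $\log\det(X+\tau I)$ to within $1/n$. This is the criterion of optimal design \cite{KW}. Let $V$ be the span of the eigenvectors of $X$ with eigenvalue at least $\tau$, and let $P_V$ be the projection onto $V$.

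\begin{lemma}\label{subspace}
We have $\dim V\le\kappa^4$ and $\|P_V\Pi_\lambda-\Pi_\lambda\|=o(1)$. Every $x\in V$ with $|x|\le1$ satisfies $\|x\|_\infty\le\kappa^2$ and $\|(A-\lambda)x\|\le C\kappa^3$.
\end{lemma}

\begin{proof}
Let $\Delta$ be any complex matrix with $\|\Delta\|_1=O(\kappa)$. The three constraints defining $\cX$ give
\begin{equation}\label{l1}
\|(B+\Delta)X(B+\Delta)^*\|_1\le C\kappa^2 .
\end{equation}
We have $\dim V\le\tr X/\tau\le\kappa^4$. If $x\in V$ and $|x|\le1$, then $xx^T\preceq\kappa^4X$. This gives the bound on $\|x\|_\infty$. With \eqref{l1} for $\Delta=A-A'$, it gives the bound on $\|(A-\lambda)x\|$.

Let $H$ be as in Theorem \ref{open}, and let $R=(H-\lambda-\ii\eta)^{-1}$. The entries of $R^*R$ are at most $\kappa^{1/4}/\eta$ in absolute value. Put $F=X^{1/2}(X+\tau)^{-1/2}$. Then $\|F\|\le1$ and $F=R(H-\lambda)F-\ii\eta RF$. By \eqref{l1} with $\Delta=H-A'$,
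\begin{align*}
\tr X(X+\tau)^{-1}=\|F\|_F^2&\le\frac2\tau\tr\big(R^*R\,(H-\lambda)X(H-\lambda)^*\big)+2\eta^2\|R\|_F^2\\
&\le\frac{C\kappa^{9/4}}{\tau\eta}+2n\eta\kappa^{1/4}\le C\kappa^{13/4}.
\end{align*}

Let $f\in\cO_\lambda$ with $\|f\|_\infty\le1$. Along the segment from $X$ to $ff^T$, the second derivative of the objective is at least $-4n^2/\tau^2=-4\kappa^8$. If the first derivative at $X$ exceeded $1$, the objective could be increased by $1/(8\kappa^8)>1/n$. Hence
\[
f^T(X+\tau)^{-1}f\le\tr X(X+\tau)^{-1}+1\le C\kappa^{13/4}.
\]
On $V^\perp$ we have $X+\tau\preceq2\tau I$. So $\|f-P_Vf\|^2\le C\tau\kappa^{13/4}=Cn\kappa^{-3/4}$. The norms $|\cdot|$ and $\|\cdot\|_\infty$ are equivalent on $\cO$, uniformly in $n$, and the lemma follows.
\end{proof}

\subsection{Finding the non-Gaussian directions}
For $1\le j\le r$, consider the homogeneous polynomial
\[
h_j(x)=\frac1n\sum_v\He_j(x_v;|x|^2).
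\]
Let $T_j$ be its symmetric $j$-linear form. Let $(e_i)$ be a basis of $V$ that is orthonormal for $|\cdot|$. Define a quadratic form on $V$ by
\[
\Gamma(x)=\sum_{j=1}^r\ \sum_{i_2,\dots,i_j}T_j(x,e_{i_2},\dots,e_{i_j})^2 .
\]
The algorithm computes $\Gamma$. It lets $\hat\Pi_\lambda$ be the projection onto the span of the top $\dim\cO_\lambda$ eigenvectors of $\Gamma$.

\begin{lemma}\label{ngca}
We have $\|\hat\Pi_\lambda-\Pi_\lambda\|=o(1)$.
\end{lemma}

\begin{proof}
Let $x\in V$ with $|x|\le1$. Write $x=f+y$ with $f=\Pi x$. By Lemma \ref{subspace}, Theorem \ref{gauss} applies to $y/(2\kappa^2)$. We have the addition formula
\[
\He_j(f_v+y_v;|x|^2)=\sum_{l=0}^j\binom jl\He_{j-l}(f_v;|f|^2)\He_l(y_v;|y|^2).
\]
The vector $f$ is bounded and constant on each community. Averaging over $v$ gives $h_j(x)=h_j(\Pi x)+O(\kappa^{2r}n^{-\beta})$. By polarization, for unit vectors $x_1,\dots,x_j\in V$,
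\[
T_j(x_1,\dots,x_j)=T_j(\Pi x_1,\dots,\Pi x_j)+O(\kappa^{2r}n^{-\beta}).
\]
The sum defining $\Gamma$ has $O(\kappa^{4(r-1)})$ terms. So applying $\Pi$ to all the arguments changes $\sqrt{\Gamma(x)}$ by $O(\kappa^{4r}n^{-\beta})=o(1)$.

The new sum is a fixed polynomial function of $\Pi x$ and of the operator $\sum_i\Pi e_i\otimes\Pi e_i=\Pi P_V\Pi$ on the $q$-dimensional space $\cO$. Unit vectors of $V$ satisfy $|(A-\lambda)x|=o(1)$, so $\|(\Pi-\Pi_\lambda)P_V\|=o(1)$. With Lemma \ref{subspace}, this gives $\Pi P_V\Pi=\Pi_\lambda+o(1)$. Hence
\[
\Gamma(x)=\Gamma_*(\Pi_\lambda x)+o(1),
\]
where $\Gamma_*$ is defined like $\Gamma$ with $\cO_\lambda$ in place of $V$.

The form $\Gamma_*$ does not depend on $n$. We claim that it is positive definite. If $\Gamma_*(f)=0$, then $h_j(f)=0$ for all $j\le2q$. So the entries of $f$ have the same first $2q$ moments as $N(0,|f|^2)$. Let $f_a$ be the value of $f$ on $V_a$. The polynomial $\prod_a(t-f_a)^2$ then has Gaussian mean zero, which forces $f=0$.

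Extend $\Gamma$ and $\Gamma_*$ by zero on the orthogonal complements of their domains. By Lemma \ref{subspace} and the last display, they differ by $o(1)$ in operator norm. The lemma follows from the Davis--Kahan theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\hat\Pi$ be the sum of the $\hat\Pi_\lambda$ and of the projection onto the constants. The ranks are bounded, so Lemma \ref{ngca} gives $\|\hat\Pi-\Pi\|_F=o(1)$. Rows of $\Pi$ from the same community are equal. Rows from different communities are at distance at least $n^{-1/2}$.

By exhaustive search, choose $q$ rows of $\hat\Pi$ as centers so as to minimize the sum of the squared distances of all rows to their nearest center. Taking the most accurate row of each community shows that the minimum is $o(1)$. Hence each of the $q$ distinct rows of $\Pi$ is within $o(n^{-1/2})$ of a chosen center. We label each vertex by its nearest center. This labeling agrees with $\pi\circ\sigma$ on all but $o(n)$ vertices, for some permutation $\pi$.

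If $\pi$ preserves $M$, then $o(n)$ vertices are defective. Otherwise almost all vertices of some community are defective. We therefore rename the labels, in the best of the $q!$ ways, to minimize the number of defective vertices. After this $\pi$ preserves $M$. Finally we run \textbf{Correct}. Defects are unchanged by a renaming that preserves $M$, so Theorem \ref{correct} leaves at most $(4d+12)k$ errors. \qed

\subsection{Proof of Corollary \ref{detect}}
Run the algorithm. Accept if it produces a labeling with at most $n^{2c}$ defective vertices in which each label $a$ is used at least $p_an/2$ times. By Theorem \ref{main}, corruptions of $\cG(n,M)$ are accepted.

Suppose that a corruption of a uniform $d$-regular graph has such a labeling. Compose it with an eigenvector of $M$ for some $\lambda\ne d$, subtract the mean, and rescale. The resulting vector $x$ takes at most $q$ values. It has $\|x\|_\infty\le1$ and $|(A-\lambda)x|\le n^{-1/4}$, and $|x|$ is bounded below. By Theorem \ref{gauss} for the matrix $(d)$, a.a.s.\ the first $2q$ moments of every such vector are within $o(1)$ of those of $N(0,|x|^2)$. But the square of a monic polynomial of degree $q$ has Gaussian mean at least $q!\,|x|^{2q}$, while one such polynomial vanishes on all entries of $x$. This is a contradiction. \qed

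\begin{remark}\label{outside}
The same algorithm handles an eigenvalue $\lambda$ of $M$ that is a.a.s.\ at distance at least a positive constant from the spectrum of $A$ on $\cO^\perp$. The conclusion of Theorem \ref{open} then holds with $H=A$. That of Theorem \ref{gauss} holds because $|x|=O(n^{-1/4})$. For random lifts of $d$-regular graphs \cite{Bor}, and for the RSBM with $d_1,d_2\ge3$ and $d_1$ even \cite{BDGHT}, the norm of $A$ on $\cO^\perp$ is a.a.s.\ at most $2\sqrt{d-1}+o(1)$. In these cases Theorem \ref{main} therefore holds whenever $M$ is irreducible and has no eigenvalue in $\{-d,\pm2\sqrt{d-1}\}$.
\end{remark}

\section{From $o(n)$ errors to $O(k)$ errors: proof of Theorem \ref{correct}}\label{sec:correct}

Fix a small $\e=\e(d)>0$. There is $\alpha_0>0$ such that a.a.s.
\begin{equation}\label{sparse}
\text{every set of $s\le\alpha_0n$ vertices spans at most $(1+\e)s$ edges of $G$.}
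\end{equation}
Indeed, put $j=\lfloor(1+\e)s\rfloor+1$. The expected number of sets of size $s$ that violate \eqref{sparse} is at most
\[
\binom ns\binom{ds}j\Big(\frac{Cs}n\Big)^j\le C^s\Big(\frac sn\Big)^{\max\{1,\e s\}}.
\]
For small $\alpha_0$ these bounds sum to $o(1)$.

Let $\ell_0=\lceil2/\e\rceil$ and $\ell=d\ell_0$. Initially at most $(d+3)\alpha n$ vertices are defective, so \textbf{Correct} makes at most that many changes. For small $\alpha$, the final set $E$ of mislabeled vertices therefore satisfies $(d+1)|E|\le\alpha_0n$. Let $T$ consist of $E$ and its neighbors in $G$. Then \eqref{sparse} applies to all subsets of $T$.

\emph{Many vertices see exactly one error.} Let $U_1$ be the set of vertices outside $E$ with exactly one edge of $G$ into $E$. Let $U_2$ be the set of those with at least two. Writing $e(\cdot)$ for numbers of edges, we have
\[
d|E|=2e(E)+|U_1|+e(E,U_2),\qquad e(E)+e(E,U_2)\le(1+\e)(|E|+|U_2|).
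\]
Since $|U_2|\le e(E,U_2)/2\le d|E|/2$, it follows that
\[
|U_1|\ge\big(d-2-(d+2)\e\big)|E| .
\]

\emph{The errors split into small pieces.} Consider a component of the graph induced on $T$, with $t>\ell_0$ vertices. By \eqref{sparse}, deleting at most $\e t+1$ edges leaves a spanning tree. From this tree, repeatedly cut off a minimal rooted subtree with at least $\ell_0$ vertices. Each such subtree has at most $\ell$ vertices, and there are at most $t/\ell_0$ cuts. In total, deleting at most $2\e|T|$ edges splits $T$ into pieces of size at most $\ell$.

\emph{Correcting one piece.} For each piece, consider the change that restores the true labels on that piece alone. Call a vertex \emph{special} if it is incident to a deleted edge or to an edge altered by the adversary. The number $s_0$ of special vertices is at most $4\e|T|+2k$.

If $v$ is not special, all errors at $v$ and its neighbors lie in a single piece. Only the change on that piece can affect $v$, and after it $v$ is not defective. Moreover, every vertex of $U_1$ that is not special is currently defective. A special vertex $v$ is affected by at most $\deg_{G'}(v)+1$ of the changes. Summed over all pieces, the decrease in the number of defective vertices is therefore at least
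\[
|U_1|-s_0-\big((d+1)s_0+2k\big)\ge\frac{|E|}2-(2d+6)k,
\]
provided that $\e$ is small enough. When \textbf{Correct} stops, none of these changes is an improvement. Hence $|E|\le(4d+12)k$. \qed

\end{document}
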